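\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\CA{{\mathcal A}}
\def\CB{{\mathcal B}}
\def\CH{{\mathcal H}}
\def\CO{{\mathcal O}}
\def\CP{{\mathcal P}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\pa{\partial}
\def\db{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\YM}{YM}

\begin{document}
\title{Dirac Operator and Yang--Mills Theory\\ on the Tracial Quantum Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every integer $N=q+q^{-1}\ge3$ we realize the D\k{a}browski--Sitarz Dirac operator over a simple $C^*$-algebra with a unique trace. The resulting real spectral triple has dimension two and a nonzero Hochschild volume class. It satisfies the first order condition, finiteness, absolute continuity and Poincar\'e duality. We determine all its vector bundles, holomorphic structures and Yang--Mills fields. Projective modules are classified by their rank in $\Z[q]$. Holomorphic bundles are the coherent sheaves on a noncommutative projective line. The minima of the Yang--Mills action come from an explicit ADHM construction and are parametrized by the moduli spaces of the $N$-Kronecker quiver.
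\end{abstract}

\section*{1. Introduction.}

The Dirac operator of D\k{a}browski and Sitarz [9] on the standard Podle\'s sphere obeys the algebraic axioms of a real spectral triple, but it does not define a surface in the sense of Connes [6]. Its spectral dimension is zero, the second Hochschild homology of the coordinate algebra vanishes [15], and the $C^*$-algebra has no faithful trace to serve as an integral. The usual remedies either weaken the reality and first order conditions [8] or twist the trace and the homology [17,21,24].

We show that all three defects disappear if one keeps the formula for the operator and passes to a monoidally equivalent algebra. This gives a two-dimensional geometry of genus zero on a simple $C^*$-algebra (Theorem 10). We do not obtain every axiom of [6]: regularity fails, as it does for the Podle\'s sphere, and the volume cycle gives the grading only up to a positive constant on each chirality (Remark 11).

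We then solve the gauge theory of these spheres, proving the counterparts of the theorems of Rieffel [20], Polishchuk [19] and Connes--Rieffel [7] on noncommutative tori. Every holomorphic bundle is algebraic, and projective modules satisfy cancellation (Theorem 8, Corollary 9). The main result, Theorem 14, is a Narasimhan--Seshadri theorem. It constructs all Yang--Mills minima and identifies their gauge classes with the points of the moduli spaces of a wild quiver.

\section*{2. The tracial quantum sphere and its symmetry.}

Fix an integer $N\ge3$, let $0<q<1$ solve $q+q^{-1}=N$, and put
$$t=-q,\qquad [n]=\frac{q^{-n}-q^n}{q^{-1}-q}.$$
The number $q$ is irrational and is a unit of $\Z[q]=\Z+\Z q$. Let $\CP$ be the unital $*$-algebra with generators $z_1,\dots,z_N$ and relations
\begin{equation}\label{rel}
\sum_iz_iz_i=0,\qquad \sum_iz_iz_i^*=1,\qquad z_i^*z_j+q\,z_iz_j^*=\delta_{ij}.
\end{equation}
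They imply $\sum_iz_i^*z_i=q^{-1}$. In terms of the rows $Z=(z_i)$ and $Y=(z_i^*)$, they say that the $2\times N$ matrix with rows $Z$ and $q^{1/2}Y$ is unitary. Thus $\CP$ is the linking algebra of $SU_{-q}(2)$ and the free orthogonal quantum group $O_N^+$ [4]. We grade it by $|z_i|=1$, $|z_i^*|=-1$, and set $\sigma(x)=t^{|x|}x$. The part $\CP_0$ takes the place of the Podle\'s sphere.

Let $V_m\subset(\C^N)^{\otimes m}$ consist of the tensors whose contractions over any two adjacent indices vanish. We use two known facts (see [4] and [12, Section 1]):
$$\CP\neq0,\qquad \dim V_m=[m+1].$$

\begin{lemma}
There are unique linear maps $\db,\pa$ on $\CP$, of degrees $2$ and $-2$, which obey the rule
\begin{equation}\label{leib}
\delta(xy)=\delta(x)\sigma(y)+x\,\delta(y)
\end{equation}
and satisfy $\db z_i=0$, $\db z_i^*=z_i$, $\pa z_i=q^{-1}z_i^*$, $\pa z_i^*=0$. For $x\in\CP_n$,
\begin{gather}
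q^2\db\pa x-\pa\db x=q^n[n]\,x,\label{comm}\\
(\pa x)^*=-t^{n-2}\db(x^*),\qquad(\db x)^*=-t^{n+2}\pa(x^*).\label{star}
\end{gather}
\end{lemma}

\begin{proof}
Define the maps on the free algebra by (\ref{leib}). Applied to $\sum z_iz_i$, $\sum z_i^*z_i^*$, $\sum z_iz_i^*$ and $z_i^*z_j+qz_iz_j^*$, the map $\db$ gives
$$0,\qquad t^{-1}\textstyle\sum z_iz_i^*+\sum z_i^*z_i,\qquad\sum z_iz_i,\qquad(t+q)z_iz_j,$$
and $q\pa$ gives
$$t\textstyle\sum z_i^*z_i+\sum z_iz_i^*,\qquad0,\qquad t^{-1}\sum z_i^*z_i^*,\qquad(1+qt^{-1})z_i^*z_j^*.$$
All of these vanish in $\CP$, so both maps descend.

The maps $q^2\db\pa-\pa\db$ and $(1-\sigma^2)/(q^{-1}-q)$ obey (\ref{leib}) with $\sigma^2$ in place of $\sigma$, and they agree on the generators. This proves (\ref{comm}). Likewise $x\mapsto-t^{|x|-2}(\db(x^*))^*$ obeys (\ref{leib}) and agrees with $\pa$ on the generators, which proves (\ref{star}).
\end{proof}

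Let $R_m$ be the span of the words of length $m$ in $z_1,\dots,z_N$. For $n\in\Z$ and $j\ge\max(0,-n)$ put
$$W_{n,j}=\pa^jR_{n+2j},\qquad\lambda_{n,j}=q^n[j][n+j+1].$$

\begin{lemma}
{\rm(i)} We have $\CP_n=\bigoplus_jW_{n,j}$, $\dim W_{n,j}=[n+2j+1]$ and $W_{n,j}^*=W_{-n,n+j}$. The operator $\pa\db$ acts on $W_{n,j}$ by $\lambda_{n,j}$.

{\rm(ii)} The projection $h$ onto $W_{0,0}=\C$ is a faithful state, and $h\pa=h\db=0$. For the scalar product $\langle x,y\rangle=h(x^*y)$, the spaces $W_{n,j}$ are orthogonal and $\pa,\db$ are adjoint to each other. Moreover
\begin{equation}\label{kms}
h(xy)=q^{|x|}h(yx).
\end{equation}

{\rm(iii)} An orthonormal basis $(e_\nu)$ of $W_{n,j}$ satisfies $\sum_\nu e_\nu e_\nu^*=q^n[n+2j+1]$.
\end{lemma}

\begin{proof}
For $\epsilon\in\{1,*\}^m$ let $z^\epsilon$ be the row of the $N^m$ words $z_{i_1}^{\epsilon_1}\cdots z_{i_m}^{\epsilon_m}$, so that $z^\epsilon\xi\in\CP$ for $\xi\in(\C^N)^{\otimes m}$. The four sums $\sum_iz_i^{\epsilon_1}z_i^{\epsilon_2}$ are scalars. Hence for $\xi\perp V_m$ the element $z^\epsilon\xi$ is a combination of shorter words, and it is zero if $\epsilon$ has no stars. So the elements $z^\epsilon\xi$ with $\xi\in V_m$ span $\CP$.

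For $\xi\in V_m$, the last relation in (\ref{rel}) shows that moving a star of $\epsilon$ one place to the right only produces a factor $t$. Thus $z^\epsilon\xi$ is a power of $t$ times the element $\xi^{(j)}$ whose $j$ stars stand at the end. The Leibniz rule now gives
$$\pa\xi^{(j)}=q^{-1}t^{-j}\bigl(1+q^2+\dots+q^{2(m-j-1)}\bigr)\xi^{(j+1)}\quad(j<m),\qquad\pa\xi^{(m)}=0.$$
Therefore $W_{m-2j,j}=\{\xi^{(j)}:\xi\in V_m\}$. These spaces span $\CP$ and are permuted by $*$ as stated. Induction with (\ref{comm}) gives
\begin{equation}\label{lower}
\db\pa^jx=\lambda_{m-2j,j}\,\pa^{j-1}x\qquad(x\in R_m,\ 1\le j\le m).
\end{equation}
So $\pa\db=\lambda_{n,j}$ on $W_{n,j}$, and the sum is direct because $\lambda_{n,j}$ increases strictly with $j$.

It follows that $h$ is well defined and hermitian, and that it kills the ranges of $\pa$ and $\db$. Expanding $h(\db(x^*y))=0$ and using (\ref{star}) gives $\langle x,\db y\rangle=\langle\pa x,y\rangle$. In particular the $W_{n,j}$ are orthogonal. Applying the last relation in (\ref{rel}) $m$ times, we get
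$$\sum_\epsilon q^{\#\epsilon}(z^\epsilon\xi)^*(z^\epsilon\eta)=\langle\xi,\eta\rangle\qquad(\xi,\eta\in V_m),$$
where $\#\epsilon$ counts the stars. By (\ref{lower}), $h$ sends each term on the left to a positive constant times $\langle\xi^{(0)},\eta^{(0)}\rangle$. Hence each map $\xi\mapsto\xi^{(j)}$ is a positive multiple of an isometry. This proves positivity, faithfulness and the dimension formula.

It suffices to check (\ref{kms}) for $x=z_i$. By orthogonality only $y=z_k^*$ matters, and then $h(z_iz_k^*)=\delta_{ik}/N$ and $h(z_k^*z_i)=\delta_{ik}/(qN)$.

The sum in (iii) is a multiple of $z^\epsilon\Pi(z^\epsilon)^*$, where $\Pi$ is the projection onto $V_m$. This projection is a polynomial in the operators $U_k$ which contract the places $k,k+1$ and reinsert the tensor $(\delta_{ij})$. By (\ref{rel}), $z^\epsilon U_k$ is a linear combination of rows $z^{\epsilon'}$, and each $z^{\epsilon'}(z^\epsilon)^*$ is a scalar. So the sum is a scalar, and (\ref{kms}) gives its value.
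\end{proof}

Left multiplications are bounded on $L^2(\CP,h)$ by (\ref{rel}). Let $B$ and $A$ be the norm closures of $\CP$ and $\CP_0$. By (\ref{kms}) right multiplications are bounded too, so $h$ is faithful on $B$. It is a trace on $A$. We call $A$ the \emph{tracial quantum sphere}.

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_0$ for the $L^2$ norm. For $x=\sum_jx_j$ with $x_j\in W_{n,j}$, put
$$\|x\|_s^2=\sum_jq^{-2sj}\|x_j\|_0^2\qquad(s=0,1,2,\dots).$$
Let $\CB_n$ be the Fr\'echet space on which all these norms are finite. Set $\CB=\bigoplus_n\CB_n$ and $\CA=\CB_0$.

\begin{lemma}
The following hold with constants independent of the degrees.

{\rm(i)} The norm $\|x\|_s$ is equivalent to $\sum_{r\le s}\|\db^rx\|_0$. The map $\db:\CB_n\to\CB_{n+2}$ has index $[n+1]$ and kernel $R_n$ (zero for $n<0$). For $n\ge-1$ it has a right inverse $G$ with $\|Gx\|_{s+1}\le C_s\|x\|_s$.

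{\rm(ii)} $\CB\subset B$, and for $x_1,\dots,x_d\in\CB_n$,
$$\Bigl\|\sum_\nu x_\nu x_\nu^*\Bigr\|^{1/2}\le C\sup\Bigl\{\Bigl\|\sum_\nu v_\nu x_\nu\Bigr\|_2:v\in\C^d\text{ a unit vector}\Bigr\},$$
with $C$ independent of $d$.

{\rm(iii)} $\CB$ is a $*$-algebra on which (\ref{leib})--(\ref{kms}) hold, and for homogeneous $x,y$,
$$\|xy\|_s\le C_s\max(1,q^{s|y|})\,\|x\|_{s+2}\|y\|_s.$$
The algebras $M_k(\CA)$ are stable under holomorphic functional calculus.
\end{lemma}

\begin{proof}
For $j\ge1$ the map $\db:W_{n,j}\to W_{n+2,j-1}$ is $\lambda_{n,j}^{1/2}$ times a unitary, and $1\le q^{2j-1}\lambda_{n,j}\le(1-q^2)^{-2}$. This gives (i).

Let $S$ be the supremum in (ii). The component of the row $(x_\nu)$ in $W_{n,j}$ is the row of an orthonormal basis times a scalar matrix of norm at most $q^{2j}S$. By Lemma 2(iii) the basis row has norm at most $(1-q^2)^{-1/2}q^{-j}$. Summing over $j$ proves (ii).

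Iterating (\ref{leib}) gives $\db^r(xy)=\sum_ic_{r,i}t^{i|y|}\,\db^ix\,\db^{r-i}y$, with $c_{r,i}$ independent of $x,y$. Together with (i) and (ii) this proves the estimate in (iii), and the identities extend by continuity. If $x\in M_k(\CA)$ and $\|x\|<1$, then $\|\db^r(x^m)\|=O(m^r\|x\|^{m-r})$, so $\sum_mx^m$ converges in $M_k(\CA)$. By density, $M_k(\CA)$ is closed under inversion in $M_k(A)$. As it is a Fr\'echet algebra, the last claim follows.
\end{proof}

\begin{lemma}
The algebra $A$ is simple and $h$ is its only tracial state. In particular, its weak closure is a factor of type $\mathrm{II}_1$.
\end{lemma}

\begin{proof}
We use a transfer operator, as in the theory of expanding maps. Put
$$\Psi(x)=q\sum_iz_i^*xz_i,\qquad\Lambda(x)=\sum_iz_ixz_i.$$
The map $\Psi$ is unital and completely positive, and it preserves $h$ by (\ref{kms}). Hence
\begin{equation}\label{ks}
\|x\|_0^2-\|\Psi x\|_0^2=q\sum_i\|xz_i-z_i\Psi(x)\|_0^2.
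\end{equation}
The Leibniz rule gives
\begin{equation}\label{ly}
\db\Psi(x)=t\Psi(\db x)+qt^{|x|+1}\Lambda(x),\qquad\db\Lambda(x)=t\Lambda(\db x).
\end{equation}
So $\|\db^r\Psi x\|_0\le q^r\|\db^rx\|_0+C_r\|\db^{r-1}x\|_0$ for $x\in\CA$ and $r\ge1$. By induction on $r$, the orbit $(\Psi^mf)$ of any $f\in\CA$ is bounded in every norm $\|\cdot\|_s$. It is therefore relatively compact in $\CA$.

Its set $\Omega$ of limit points is compact, $\Psi(\Omega)=\Omega$, and $\|\cdot\|_0$ is constant on $\Omega$. For $x\in\Omega$, (\ref{ks}) gives $xz_i=z_i\Psi(x)$, so $\Lambda(x)=0$. By (\ref{ly}), the maximum of $\|\db x\|_0$ over $\Omega$ is at most $q$ times itself. Thus $\Omega$ consists of scalars and $\Psi^mf\to h(f)$. By density this holds in norm for all $f\in A$.

For words $z_I,z_{I'}$ of length $m$ in the $z_i$, put $u_{II'}=q^{m/2}z_Iz_{I'}^*\in A$. Then
$$\sum u_{II'}^*u_{II'}=1,\qquad\sum u_{II'}fu_{II'}^*=\sum_Iz_I\Psi^m(f)z_I^*\longrightarrow h(f).$$
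So every tracial state equals $h$, and a closed ideal containing a positive $f\ne0$ contains the scalar $h(f)>0$.
\end{proof}

\section*{3. Holomorphic bundles.}

By (\ref{rel}) the ring $\CB$ is strongly graded. Hence $E\mapsto E_0$ identifies finitely generated projective graded right $\CB$-modules with finitely generated projective $\CA$-modules. Each such $E$ has the form $p\CB^k$ for a projection $p\in M_k(\CA)$. Write $\tr$ for the sum of the diagonal entries of a matrix, $\tau=h\circ\tr$, and $\rk E=\tau(p)$. The shift of $E$ is $E(m)_n=E_{m+n}$. Since $E(1)$ is given by the projection $(z_i^*pz_j)$, we have $\rk E(m)=q^{-m}\rk E$.

\begin{definition}
A \emph{holomorphic bundle} is such a module $E$ together with a linear map $\db_E$ of degree $2$ satisfying $\db_E(ey)=\db_E(e)\sigma(y)+e\,\db y$. Morphisms are module maps of degree zero which commute with these operators.
\end{definition}

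This is the same as a $\db$-connection on $E_0$, as in [13]. The holomorphic structures on $p\CB^k$ are the operators
\begin{equation}\label{hol}
\db_E=p\db+\alpha\sigma,\qquad\alpha\in pM_k(\CB_2)p.
\end{equation}
We write $\CO$ for $(\CB,\db)$, and $H^0_n(E)$, $H^1_n(E)$ for the kernel and cokernel of $\db_E:E_n\to E_{n+2}$. Morphisms $\CO(-n)\to E$ correspond to elements of $H^0_n(E)$.

By (\ref{rel}), the maps $e\mapsto(ez_i)$ and $(e_i)\mapsto\sum e_iz_i$ form an exact sequence $0\to E_{n-1}\to E_n^N\to E_{n+1}\to0$. They commute with $\db_E$ up to the factor $t$. We obtain an exact sequence, natural in $E$:
\begin{equation}\label{euler}
0\to H^0_{n-1}\to(H^0_n)^N\to H^0_{n+1}\to H^1_{n-1}\to(H^1_n)^N\to H^1_{n+1}\to0.
\end{equation}

\begin{lemma}
The spaces $H^0_n(E)$ are finite dimensional. For large $n$, $H^1_n(E)=0$ and $H^0_n(E)$ generates the module $E$. A morphism which is bijective on $H^0_n$ for all large $n$ is an isomorphism.
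\end{lemma}

\begin{proof}
After adding the bundle $(1-p)\CB^k$ we may assume that $E=\CB^k$ and $\db_E=\db+\alpha\sigma$. In degree $n\ge0$,
$$\db_E=\db\circ(1+t^nG\alpha).$$
By Lemma 3, $t^nG\alpha$ has norm $O(q^n)$ with respect to $\|\cdot\|_2$. For large $n$ the second factor therefore has an inverse $S_n=1+O(q^n)$ on the completion in this norm. Since $G\alpha$ gains one derivative, $S_n$ preserves $\CB_n^k$. Hence $H^1_n(E)=0$ and $H^0_n(E)=S_nR_n^k$. Finite dimensionality for smaller $n$ follows from (\ref{euler}).

Let the columns of a matrix $X$ be an orthonormal basis of $R_n^k$, and let $X'$ be obtained by applying $S_n$ to them. By Lemma 2(iii), $XX^*=1+q^2+\dots+q^{2n}$. The norms $\|\cdot\|_0$ and $\|\cdot\|_2$ agree on $R_n$, so Lemma 3(ii) gives $\|X'-X\|=O(q^n)$. Thus $X'X'^*$ is invertible in $M_k(\CA)$ for large $n$, and the columns of $X'$ generate $E$.

A morphism as in the last claim is consequently onto. Its kernel is a direct summand as a module, hence a holomorphic bundle. This bundle has $H^0_n=0$ for large $n$, so it is zero.
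\end{proof}

A \emph{Kronecker module} $M$ of dimension $(a,b)$ is an $N$-tuple of linear maps $M_i:\C^a\to\C^b$. A nonzero module is \emph{stable} if $a'b<ab'$ for the dimension $(a',b')$ of every proper nonzero submodule. Stable modules have only scalar endomorphisms. A module is \emph{polystable} if it is a direct sum of stable modules with proportional dimensions, and \emph{balanced} if
\begin{equation}\label{bal}
\sum_iM_i^*M_i=b\,1_a,\qquad\sum_iM_iM_i^*=a\,1_b.
\end{equation}
We use the following theorem of King [14]. A module is polystable if and only if it is isomorphic to a balanced one, and the isomorphism classes of polystable modules of dimension $(a,b)$ are the points of a projective variety $\mathcal M_N(a,b)$.

Call $M$ \emph{admissible} if $b'>qa'$ for every nonzero submodule. A polystable module with $b>qa$ is admissible. For any $M$ define
$$L_M=\sum_iM_iz_i:\ \CO(-1)^a\to\CO^b,\qquad E_M=\operatorname{coker}L_M.$$

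\begin{lemma}
$E_M$ is a holomorphic bundle for every $M$. The module map $L_M$ is split injective if and only if $M$ is admissible, and then $\rk E_M=b-qa$.
\end{lemma}

\begin{proof}
First let $M$ be balanced, and put $L=L_M$, $Q=\sum_iM_i^*z_i$. The last relation in (\ref{rel}) gives
\begin{equation}\label{adhm}
L^*L+q\,QQ^*=b,\qquad Q^*Q+q\,LL^*=a.
\end{equation}
So $\|Q\|^2\le\min(a,b/q)$, whence $L^*L\ge b-qa$ and $q^2LL^*\ge qa-b$. By Lemma 3(iii), $L$ is left invertible over $\CB$ if $b>qa$ and right invertible if $b<qa$. Equality is impossible for $M\neq0$, since $q$ is irrational.

An arbitrary $M$ has a filtration with stable subquotients along which $a/(a+b)$ does not increase (refine the Harder--Narasimhan filtration). So there is a submodule $M'$ whose factors have $b<qa$, such that the factors of $M''=M/M'$ have $b>qa$. A block triangular matrix with left (right) invertible diagonal blocks is left (right) invertible. Hence $L_{M'}$ is onto, $L_{M''}$ is split injective, and $E_M\cong E_{M''}$ is projective.

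If $M$ is admissible, then $M'=0$. Conversely, if $L_M$ is split injective, so is the map attached to any nonzero submodule. Its cokernel has rank $b'-qa'$, which must therefore be positive.
\end{proof}

\begin{theorem}
The functor $M\mapsto E_M$ is an equivalence between admissible Kronecker modules and holomorphic bundles with $H^1_{-1}=0$. In particular, for every holomorphic bundle $E$ and all large $n$, the bundle $E(n)$ is isomorphic to $E_M$ for an admissible $M$.
\end{theorem}

\begin{proof}
Let $M$ be admissible. Since $H^0_{-1}(\CO)=H^1_{-1}(\CO)=0$, the sequence
\begin{equation}\label{res}
0\to\CO(-1)^a\to\CO^b\to E_M\to0
\end{equation}
gives $H^1_{-1}(E_M)=0$ and $H^0_0(E_M)=\C^b$. So a morphism $E_M\to E_{M'}$ lifts uniquely to a scalar matrix $\CO^b\to\CO^{b'}$. The lift restricts to a morphism $\CO(-1)^a\to\CO(-1)^{a'}$, which is again a scalar matrix. As the $z_i$ are linearly independent, the two matrices form a morphism $M\to M'$. Thus the functor is fully faithful.

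Now suppose $H^1_{-1}(E)=0$. By (\ref{euler}), $H^1_n(E)=0$ for $n\ge-1$, and $H^0_{n+1}(E)=\sum_iH^0_n(E)z_i$ for $n\ge0$. By Lemma 6, a basis of $H^0_0(E)$ gives a surjection $\CO^b\to E$. Its kernel $F$ is a holomorphic bundle with $H^0_0(F)=H^1_0(F)=0$.

A basis of $H^0_1(F)$ gives a morphism $\CO(-1)^a\to F$ which is bijective on $H^0_0$ and on $H^0_1$. Both bundles have $H^1_n=0$ for $n\ge0$. So for both of them, and $n\ge1$, $H^0_{n+1}$ is the cokernel of $H^0_{n-1}\to(H^0_n)^N$. By induction the morphism is bijective on every $H^0_n$ with $n\geq 0$, and by Lemma 6 it is an isomorphism. The resulting inclusion $\CO(-1)^a\to\CO^b$ is a split injective matrix over $R_1$. It therefore equals $L_M$ for an admissible $M$.

The last claim follows from Lemma 6, because $H^1_{-1}(E(n))=H^1_{n-1}(E)$.
\end{proof}

By Lemma 2, $R=\bigoplus_mR_m$ is the algebra $\C\langle z_1,\dots,z_N\rangle/(\sum z_i^2)$. It is graded coherent [16,18]. Its finitely presented graded right modules, modulo the finite dimensional ones, are by definition the coherent sheaves on the noncommutative projective line $\mathbb P^1_N$.

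\begin{corollary}
{\rm(i)} Holomorphic bundles form an abelian category, equivalent to that of coherent sheaves on $\mathbb P^1_N$.

{\rm(ii)} The rank is a bijection from the isomorphism classes of finitely generated projective $\CA$-modules onto $\Z[q]\cap[0,\infty)$.

{\rm(iii)} $K_0(A)\cong\Z[q]$ as an ordered group, and $K_1(A)=0$.
\end{corollary}

\begin{proof}
(i) After a shift, any morphism of bundles comes from a morphism $\phi$ of Kronecker modules. Its cokernel is $E_{\operatorname{coker}\phi}$, which is projective by Lemma 7. Its image and kernel are then projective too, so the category is abelian.

Put $\Gamma_{\ge n}E=\bigoplus_{m\ge n}H^0_m(E)$. For large $n$, (\ref{res}) shows that this is the cokernel of $L_M:R(-n-1)^a\to R(-n)^b$. So it is finitely presented and $\Gamma_{\ge n}E\otimes_R\CB=E$. Morphisms of sheaves are $R$-linear maps between sufficiently high truncations, so $\Gamma_{\ge0}$ is a fully faithful functor to sheaves. It is exact by Lemma 6, and it sends $\CO(m)$ to the sheaf of $R(m)$. Every coherent sheaf is the cokernel of a map between sums of such sheaves, so the functor is an equivalence.

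(ii) Give two modules of the same rank arbitrary holomorphic structures. After a common shift they become $E_M$ and $E_{M'}$. So the rank lies in $\Z[q]$, and $M,M'$ have the same dimension because $q$ is irrational. Having a submodule of a given dimension is a Zariski closed condition. The admissible modules of dimension $(a,b)$ thus form a Zariski open, hence path connected, subset of a vector space. The module $E_M$ is the range of the projection
\begin{equation}\label{proj}
p_M=1-L_M(L_M^*L_M)^{-1}L_M^*,
\end{equation}
which depends continuously on $M$. So $E_M$ and $E_{M'}$ are isomorphic as modules.

Given $0<r\in\Z[q]$, write $q^{-n}r=b-qa$ with $a,b\in\Z$. The Galois conjugate $r'$ satisfies $q^nr'=b-q^{-1}a$, so $b\ge a\ge0$ for large $n$. Any $M$ with $M_1$ injective is then admissible, and $E_M(-n)$ has rank $r$.

(iii) The first claim follows from (ii) and Lemma 3(iii). For the second, take a loop of projections $p_u$ in $M_k(A)$. Up to homotopy it is a continuous loop in $M_k(\CA)$. Give $E_u=p_u\CB^k$ the structure $p_u\db$. The estimates in the proof of Lemma 6 are uniform in $u$, and $S_n$ depends continuously on $u$. So for large $n$ the spaces $H^0_n(E_u)$, and the kernels of the surjections $H^0_n(E_u)^N\to H^0_{n+1}(E_u)$, form complex vector bundles over the circle. These bundles are trivial. Choosing frames in the proof of Theorem 8, we get resolutions (\ref{res}) of $E_u(n)$ which are norm continuous in $u$. Hence the class of the loop in $K_0(C(S^1,A))=K_0(A)\oplus K_1(A)$ lies in $K_0(A)$.
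\end{proof}

\section*{4. Real spectral triple of dimension two.}

Let $\CH_+$ and $\CH_-$ be the $L^2$ completions of $\CB_{-1}$ and $\CB_1$. The algebra $A$ acts on $\CH=\CH_+\oplus\CH_-$ by left multiplication. Put
$$\gamma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
D=q^{1/2}\begin{pmatrix}0&\pa\\ \db&0\end{pmatrix},\qquad
Jx=q^{-|x|/2}\theta(x^*).$$
For even $N$, $\theta$ is the $*$-automorphism $z_{2i-1}\mapsto z_{2i}$, $z_{2i}\mapsto-z_{2i-1}$. For odd $N$ it is the identity. In both cases it commutes with $\pa$ and $\db$ and preserves $h$. By Lemma 2, $D$ is essentially selfadjoint, and we keep the same letter for its closure. We write $\Tr_\omega$ for any Dixmier trace and $\pi_D(f_0\otimes f_1\otimes f_2)=f_0[D,f_1][D,f_2]$.

\begin{theorem}
$(\CA,\CH,D,\gamma,J)$ is a real even spectral triple with the following properties.
\begin{itemize}
\item[\rm(i)] {\rm Reality and first order.} $JD=DJ$, $J\gamma=-\gamma J$, and $JgJ^{-1}$ commutes with $f$ and $[D,f]$ for all $f,g\in\CA$. For even $N$ we have $J^2=-1$, the sign of a spin surface. For odd $N$ we have $J^2=1$.
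\item[\rm(ii)] {\rm Dimension two.} The eigenvalues of $D$ are $\pm[k]$, $k\ge1$, each of multiplicity $[2k]$. The $m$-th eigenvalue of $|D|$ lies between two positive multiples of $m^{1/2}$, and
$$\Tr_\omega(f|D|^{-2})=\kappa\,h(f),\qquad\kappa=\frac{q^{-1}-q}{\log q^{-1}}.$$
\item[\rm(iii)] {\rm Finiteness and absolute continuity.} $\bigcap_s\operatorname{Dom}D^s$ is a finitely generated projective $\CA$-module, with a hermitian structure such that $\langle x,fy\rangle=\Tr_\omega(f\,(y|x)\,|D|^{-2})$.
\item[\rm(iv)] {\rm Volume form.} There is a Hochschild cycle $c\in Z_2(\CA,\CA)$ with nonzero homology class and
$$\pi_D(c)=\gamma q^{-\gamma}=\operatorname{diag}(q^{-1},-q).$$
\item[\rm(v)] {\rm Poincar\'e duality.} The intersection form on $K_*(A)\cong\Z^2$ is unimodular.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By (\ref{leib}), the commutator is the bounded left multiplication
\begin{equation}\label{df}
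[D,f]=-\begin{pmatrix}0&q^{3/2}\,\pa f\\ q^{-1/2}\,\db f&0\end{pmatrix}.
\end{equation}
The operator $J$ is antiunitary by (\ref{kms}) and commutes with $D$ by (\ref{star}). It exchanges $\CH_\pm$, and $J^2=\theta^2$. Finally, $Jg^*J^{-1}$ is right multiplication by $\theta(g)$.

(ii) On $W_{-1,k}$, which has dimension $[2k]$, we have $D^2=q\lambda_{-1,k}=[k]^2$, and $D$ maps this space onto $W_{1,k-1}$. So $|D|$ has $2\sum_{j\le k}[2j]=2[k][k+1]$ eigenvalues up to $[k]$. This gives the growth estimate. Since $2[2k]/[k]^2\to2(q^{-1}-q)$, it also gives $\Tr_\omega|D|^{-2}=\kappa$, with equal contributions from $\CH_\pm$.

From $[D^{-1},f]=-D^{-1}[D,f]D^{-1}$ we see that $[D^{-2},f]$ is of trace class. Hence $f\mapsto\Tr_\omega(f|D|^{-2})$ is a positive trace on $A$, and Lemma 4 applies.

(iii) The smooth domain is $\CB_{-1}\oplus\CB_1$. It is finitely generated and projective because $\CB$ is strongly graded. Declare the summands orthogonal and put $(y|x)=\kappa^{-1}q^{-n}yx^*$ on $\CB_n$. The formula follows from (ii) and (\ref{kms}).

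(iv) The projection $P=Z^*Z\in M_N(\CA)$ satisfies
\begin{equation}\label{dP}
\tr P=q^{-1},\quad1-P=qY^*Y,\quad\db P=-qY^*Z,\quad\pa P=q^{-1}Z^*Y.
\end{equation}
By (\ref{df}), $[D,P]^2=-\operatorname{diag}(P,1-P)$. Put
$$c=\sum_{i,j,k}(\delta_{ij}-2P_{ij})\otimes P_{jk}\otimes P_{ki}+q^{-1}\,1\otimes1\otimes1.$$
The boundary of the sum is $-1\otimes\tr P$, so $c$ is a cycle. Its image is $\operatorname{diag}(\tr P,-\tr(1-P))=\operatorname{diag}(q^{-1},-q)$. The Hochschild cocycle $\Tr_\omega(\gamma\pi_D(\cdot)|D|^{-2})$ takes the value $\kappa N/2\ne0$ on $c$.

(v) By Corollary 9, the classes of $P_0=1$ and $P_1=P$ form a basis of $K_*(A)$, and $\theta$ fixes them. The intersection number of $P_m$ and $P_n$ is thus the index of $\db$ compressed by left multiplication with $P_m$ and right multiplication with $P_n$. Put $Z_0=1$ and $Z_1=Z$. The map $y\mapsto Z_m^*yZ_n$ identifies $\CB_{m-n\mp1}$ with the compressed spaces. As $\db Z=0$ and $Z\,\db(Z^*)=0$, the compressed operator becomes $t^n\db:\CB_{m-n-1}\to\CB_{m-n+1}$. Its index is $[m-n]$, so the form has matrix $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.
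\end{proof}

\begin{remark}
Two axioms of [6] do not hold in their literal form.

First, the factor $q^{-\gamma}$ in (iv) cannot be removed. On $\CA$ we have
$$\pa\db(fg)-(\pa\db f)g-f\,\pa\db g=q^2\pa f\,\db g+\db f\,\pa g,$$
so $h\bigl(f_0(q^2\pa f_1\db f_2+\db f_1\pa f_2)\bigr)$ is a Hochschild coboundary. The image $\operatorname{diag}(x,y)$ of any cycle in $Z_2(\CA,\CA)$ therefore satisfies $q^2h(x)+h(y)=0$.

Second, the triple is not regular. For $y\in\CB_2$, (\ref{leib}) and (\ref{comm}) show that $(D^2y-q^{-2}yD^2)|D|^{-1}$ is bounded on $\CH_+$. Regularity would make $[D^2,y]|D|^{-1}$ bounded for $y=\db f$. Then $y$ would be compact, hence zero by Lemma 4, for every $f\in\CA$.
\end{remark}

\section*{5. Yang--Mills connections.}

We first compute the differential forms of the triple, as defined in [5, VI.1]. By (\ref{df}) we may identify $[D,f]$ with $df=(\db f,\pa f)$. By (\ref{dP}), the entries of $(1-P)dP$ and $P\,dP$ generate $\CB_2$ and $\CB_{-2}$. So $\Omega^1_D=\CB_2\oplus\CB_{-2}$, and the represented two-forms are the diagonal matrices over $\CA$, with
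$$[D,f][D,g]=q\operatorname{diag}(\pa f\,\db g,\ \db f\,\pa g).$$
Suppose $\sum f\,dg=0$. Applying $\pa$ and $\db$ to its two components and using (\ref{comm}) gives $q^2\sum\pa f\,\db g=\sum\db f\,\pa g$. So the junk forms lie in $\CA q^{-\gamma}$. They fill this space, because $\tr(P\,dP)=0$ and $\tr[D,P]^2=-q^{-\gamma}$. Thus $\Omega^2_D\cong\CA$, with
$$df\,dg=q^2\pa f\,\db g-\db f\,\pa g,\qquad d(\omega',\omega'')=\pa\omega'-q^2\db\omega''.$$

A hermitian connection on $E=p\CB^k$ is $p\,d$ plus a selfadjoint one-form. By (\ref{df}), it consists of a holomorphic structure (\ref{hol}) and its formal $L^2$ adjoint
$$\pa_E=\db_E^{\,\dagger}=p\pa+q^{-2}\alpha^*\sigma.$$
Up to sign, its curvature is the selfadjoint element $\Theta\in pM_k(\CA)p$ given by $\Theta=q^2\db_E\pa_E-\pa_E\db_E$ on $E_0$. Up to a positive constant, Connes' Yang--Mills action is
$$\YM=\tau(\Theta^2).$$
Two connections are \emph{gauge equivalent} if a unitary module map intertwines them. The Leibniz rule gives
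\begin{equation}\label{shift}
q^2\db_E\pa_E-\pa_E\db_E=q^{2n}\Theta+q^n[n]\qquad\text{on }E_n.
\end{equation}
The shift $E(n)$ carries the same hermitian structure $e^*e'$ and the same two operators, so (\ref{shift}) is its curvature. Shifting therefore preserves gauge equivalence and \emph{constant curvature}, by which we mean that $\Theta$ is a scalar.

\begin{lemma}
{\rm(i)} The number $\deg E=\tau(\Theta)$ does not depend on the connection. For $E\neq0$ we have $\YM\ge(\deg E)^2/\rk E$, with equality exactly for constant curvature.

{\rm(ii)} The critical points of $\YM$ are the orthogonal direct sums of connections of constant curvature.

{\rm(iii)} Let $T:E\to F$ be a nonzero holomorphic map between bundles of constant curvatures $\mu_E\ge\mu_F$. Then $\mu_E=\mu_F$ and $T^*$ is holomorphic.
\end{lemma}

\begin{proof}
We begin with a Stokes formula. Let $X=x\sigma$ with $x\in pM_k(\CB_{-2})p$. On $E_0$,
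$$q^2\db_EX-X\db_E=q^2p(\db x)p+\alpha x-q^2x\alpha.$$
By (\ref{kms}), $\tau(\alpha x)=q^2\tau(x\alpha)$. Expanding $\db(pxp)$ and using $p(\db p)p=0$ gives $\tau(p(\db x)p)=\tau(\db x)=0$. Hence
\begin{equation}\label{stokes}
\tau(q^2\db_EX-X\db_E)=0.
\end{equation}
Here and below $\tau$ is applied to restrictions to $E_0$.

(i) Any other connection has $\pa'_E=\pa_E+X$ for such an $X$, and
\begin{equation}\label{var}
\Theta'-\Theta=(q^2\db'_EX-X\db'_E)+(q^2\db_EX-X\db_E)^*.
\end{equation}
So $\tau(\Theta')=\tau(\Theta)$. The rest is the Cauchy--Schwarz inequality.

(ii) By (\ref{var}), and by (\ref{stokes}) applied to $\Theta X$, the derivative of $\YM$ in the direction $X$ is $4q^2\operatorname{Re}\tau([\Theta,\db_E]X)$. Write $[\Theta,\db_E]=y\sigma$ and take $x=y^*$. We see that the connection is critical if and only if $\Theta$ is holomorphic. By Theorem 8 the holomorphic endomorphisms form a finite dimensional algebra. So in this case $\Theta$ has finite spectrum, and its spectral projections commute with $\db_E$ and hence with $\pa_E$. The converse is clear.

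(iii) The operator $S=\pa_FT-T\pa_E$ equals $s\sigma$ for a matrix $s$ over $\CB_{-2}$. On $E_0$ we have $(\mu_F-\mu_E)T=q^2\db_FS-S\db_E$. Multiply by $T^*$, use $T^*\db_F=\db_ET^*+S^\dagger$, and apply (\ref{stokes}) to $X=T^*S$. The result is
$$(\mu_F-\mu_E)\,\tau(T^*T)=q^2\tau(s^*s).$$
Both sides must vanish, so $\mu_E=\mu_F$ and $S=0$.
\end{proof}

\begin{lemma}
Let $M$ be balanced, with $b>qa$, and let $p=p_M$ be the projection (\ref{proj}). The connection $(p\db,p\pa)$ on $p\CB^b$ has constant curvature $a/(b-qa)$, and its underlying holomorphic bundle is $E_M$.
\end{lemma}

\begin{proof}
The range of $L=L_M$ is stable under $\db$, so $p$ identifies $E_M$ with $(p\CB^b,p\db)$. With $Q$ as in (\ref{adhm}),
$$\pa(L^*)=0,\qquad\db(L^*)=Q,\qquad\pa L=q^{-1}Q^*.$$
Let $e\in p\CA^b$, that is, $L^*e=0$. Differentiating gives $L^*\pa e=0$ and $L^*\db e=-Qe$. So $p\pa e=\pa e$, and $(1-p)\db e=-Lg$ with $g=(L^*L)^{-1}Qe$ of degree one. By (\ref{comm}) and $pL=0$,
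$$\Theta e=q^2p\db\pa e-p\pa p\db e=p\pa\bigl((1-p)\db e\bigr)=-t\,p(\pa L)g=pQ^*(L^*L)^{-1}Qe.$$
The second identity in (\ref{adhm}) gives $Q^*Qe=ae$. The first then gives $L^*L\,Qe=(b-qa)Qe$. Hence $\Theta e=\frac{a}{b-qa}\,e$.
\end{proof}

By Theorem 8, every nonzero bundle has a shift of rank $b-qa$ with integers $a,b\ge0$. So the next theorem describes the minima on all projective modules and, with Lemma 12(ii), all solutions of the Yang--Mills equation.

\begin{theorem}
Let $a,b\ge0$ be integers with $r=b-qa>0$, and let $E$ be the projective module of rank $r$.
\begin{itemize}
\item[\rm(i)] Every hermitian connection on $E$ has $\YM\ge a^2/r$, with equality exactly for constant curvature.
\item[\rm(ii)] The construction of Lemma 13 is a bijection
$$\mathcal M_N(a,b)\ \longrightarrow\ \{\text{connections of constant curvature on }E\}/\text{gauge}.$$
In particular, for admissible $M$, the holomorphic bundle $E_M$ is isomorphic to one of constant curvature if and only if $M$ is polystable.
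\item[\rm(iii)] $\YM$ attains its minimum on $E$. If $\mathcal M_N(a,b)$ is not empty, the minima are the connections in {\rm(ii)}. In all cases they are orthogonal sums of shifts of the connections of Lemma 13.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Isomorphic projective modules are unitarily isomorphic, so $\deg$ is an additive function on $K_0(A)$. By (\ref{shift}), $\deg\CO=0$ and $\deg\CO(-1)=-1$. By Corollary 9, $E$ has the class $b[\CO]-a[\CO(-1)]$. So $\deg E=a$, and Lemma 12(i) applies.

(ii) If $T$ is a holomorphic isomorphism between two bundles of the same constant curvature, then $T^*$ is holomorphic by Lemma 12(iii). Since holomorphic endomorphisms form a finite dimensional algebra, $(T^*T)^{-1/2}$ is a polynomial in $T^*T$. So $T(T^*T)^{-1/2}$ is a holomorphic unitary, that is, a gauge equivalence. Together with King's theorem, Theorem 8 and Corollary 9(ii), this shows that the map is well defined and injective.

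For surjectivity, take a connection of constant curvature $\mu=a/r\ge0$ on $E$. We first show that $H^1_{-1}(E)=0$. Add a complementary bundle. Then $q^{1/2}\db_E$ and $q^{1/2}\pa_E$, acting between degrees $-1$ and $1$, form a direct summand of a selfadjoint perturbation of $D\otimes1_k$ by a matrix over $\CB$. The perturbed operator has compact resolvent. By Lemma 3, any vector which it maps to a smooth vector is smooth. Therefore
$$E_1=\db_EE_{-1}\oplus\ker(\pa_E|_{E_1}).$$
By (\ref{shift}), $q^2\|\pa_Ee\|_0^2\ge(q^2\mu+q)\|e\|_0^2$ for $e\in E_1$, so the kernel is zero.

By Theorem 8, $E\cong E_M$ for an admissible $M$, necessarily of dimension $(a,b)$. We prove by induction on $a+b$ that $M$ is polystable. Among the nonzero submodules with the largest ratio $a'/b'$, choose a minimal one, $M'$. It is stable and admissible. By Lemma 13, $E_{M'}$ has a connection of constant curvature
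$$\mu'=\frac{a'}{b'-qa'}\ge\mu.$$
The inclusion of $M'$ gives a nonzero holomorphic map $T:E_{M'}\to E$. By Lemma 12(iii), $\mu'=\mu$ and $T^*$ is holomorphic. Thus $(a',b')$ is proportional to $(a,b)$. Moreover $T^*T$ is a scalar, because $M'$ is stable. After rescaling, $TT^*$ is a projection commuting with the connection.

The range of $1-TT^*$ has curvature $\mu$ and vanishing $H^1_{-1}$. By Theorem 8 it is $E_{M''}$ with $M\cong M'\oplus M''$, and $M''$ is zero or polystable by induction. So $M$ is polystable. By the first paragraph, the given connection is gauge equivalent to the one attached to $M$.

(iii) The last two claims follow from (i), (ii) and Lemma 12(ii). It remains to show that a minimum exists. Put $\mu_\infty=(q^{-1}-q)^{-1}$. By (\ref{shift}), a shift by $n$ multiplies $\Theta-\mu_\infty$ by $q^{2n}$ and changes $\YM$ by an increasing affine function. If $r'$ is the Galois conjugate of $r$, then $\mu=a/r$ equals $\mu_\infty(1-r'/r)$, so $\mu\ne\mu_\infty$.

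Suppose $\mu>\mu_\infty$. Then $a^2+b^2-Nab=rr'<0$. Replacing $r$ by $q^{-n}r$ multiplies $|r'/r|$ by $q^{2n}$, so after a shift we may assume $1\le|r'/r|\le q^{-2}$. This means $a,b>0$, $2b\le Na$ and $2a\le Nb$. We show that a stable module of this dimension exists. The modules having a submodule of dimension $(a',b')=(ua,vb)$ form a closed set of codimension at least
\begin{align*}
&Na'(b-b')-a'(a-a')-b'(b-b')\\
&\qquad\ge\tfrac12Nab\,\bigl(2u(1-v)-u(1-u)-v(1-v)\bigr)=\tfrac12Nab\,(u-v)(1+u-v).
\end{align*}
This is positive for $u>v$. For $0<u=v<1$ the first line equals $-u(1-u)rr'$, which is also positive. So a generic module is stable, and the bound in (i) is attained.

Suppose $\mu<\mu_\infty$. After a shift we may assume $0\le\mu\le q$, since $0$ and $q$ are the curvatures of $\CO$ and $\CO(1)$. Then $a\ge0$ and $b\ge Na$, and Corollary 9(ii) gives $E\cong\CO^{b-Na}\oplus\CO(1)^a$ as a module. The direct sum connection has $\YM=qa$. We claim that $\YM\ge qa$ for every connection.

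To see this, consider $\db_E:E_{-1}\to E_1$. Its index is additive in $E$ and independent of the connection, so it equals $a$ by Lemma 3(i). Choose $a$ independent elements of its kernel and let $T:\CO(1)^a\to E$ be the corresponding morphism. Its image $F$ is a holomorphic bundle and a direct summand of the module $E$, by the proof of Corollary 9(i). As a quotient of $\CO(1)^a$ it has $H^1_{-2}(F)=H^1_{-1}(F)=0$. Hence $\deg F=\dim H^0_{-1}(F)\ge a$. Theorem 8 applied to $F(-1)$ gives $\deg F(-1)\ge0$, which by (\ref{shift}) says $\deg F\ge q\rk F$.

Let $\Pi$ be the orthogonal projection onto $F$, and give $F$ the induced connection, with curvature $\Theta_F$. The computation in Lemma 12(iii), applied to the inclusion of $F$, does not need constant curvature. It gives $\tau(\Theta\Pi)-\tau(\Theta_F)=q^2\tau(s^*s)\ge0$. By the Cauchy--Schwarz inequality, for $a>0$,
$$\YM\ge\frac{\tau(\Theta\Pi)^2}{\tau(\Pi)}\ge\frac{(\deg F)^2}{\rk F}\ge qa.$$
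For $a=0$ the claim is trivial.
\end{proof}

The proof of (iii) shows that the answer is governed by the norm $rr'$ of the rank in the real quadratic field $\mathbb Q(q)$. If $rr'<0$, the minima form a Kronecker moduli space of complex dimension
$$Nab-a^2-b^2+1=1-rr'.$$
If $rr'>0$, the minimum is attained on a sum of copies of two consecutive monopole bundles $\CO(n)$ and $\CO(n+1)$. For example, on the module of rank $b-q$ with $1\le b\le N$, the moduli space is the Grassmannian of $b$-dimensional quotients of $\C^N$.

\section*{6. Conclusions.}

The eigenvalues of $D$ are those found in [9]. Only the multiplicities have changed, from $2k$ to $[2k]$. With this change the operator has the classical dimension, a faithful Dixmier trace and an untwisted volume class, while the reality and first order conditions remain exact.

The algebra itself is not new. The relations (\ref{rel}) come from [4], and Lemma 2 is a form of the Peter--Weyl theorem proved there. In [12], $B$ is identified with the Cuntz--Pimsner algebra of a Temperley--Lieb subproduct system, and $A$ with the boundary of the free orthogonal quantum group constructed in [22]. Transport along monoidal equivalences was developed for equivariant $KK$-theory by Voigt [23], whose results give another route to the groups $K_*(A)$. For spectral triples it was developed by De Sadeleer [10], with an application to the Podle\'s spheres. The description of $D$ by twisted derivations and the calculus of Section 5 are modelled on [21]. The operator $\gamma q^{-\gamma}$ has a counterpart for twisted cycles on the Podle\'s sphere in [24], where finiteness and Poincar\'e duality are also treated. To our knowledge, the two-dimensional geometry of Theorem 10 and the classification results of Sections 3 and 5 are new.

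The proof of Theorem 8 follows the pattern of Beilinson's resolution [3], and the algebraic relation between $\mathbb P^1_N$ and the Kronecker quiver is due to Minamoto [16] and Piontkovski [18]. What we add is that every smooth $\db$-connection is algebraic. For the Podle\'s sphere, a subcategory governed by the quiver with two arrows is studied in [1]. Lemma 12 adapts standard arguments from gauge theory on Riemann surfaces (compare [11]), and Lemma 13 is an analogue of the construction in [2]. On noncommutative two-tori the moduli spaces of minima are symmetric powers of a torus [7]. Here they are the moduli spaces of a wild quiver.

Several questions remain. One is to find a form of the regularity axiom which admits these examples and still yields a local index formula, as in [17]. Another is to replace $\C^N$ by the edges of a finite graph with its Perron--Frobenius weights, which should give similar surfaces for other wild quivers. It would also be interesting to know which quantum flag manifolds of higher rank have tracial forms.

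\begin{center}\bf References\end{center}
{\small
\begin{itemize}
\item[{[1]}] {\sc P.~Aschieri, M.~Khalkhali, G.~Landi}, {\it Holomorphic vector bundles on the quantum projective line}, arXiv:2611.23105.
\item[{[2]}] {\sc M.~F.~Atiyah, V.~G.~Drinfeld, N.~J.~Hitchin, Yu.~I.~Manin}, {\it Construction of instantons}, Phys. Lett. A 65 (1978) 185--187.
\item[{[3]}] {\sc A.~A.~Beilinson}, {\it Coherent sheaves on $\mathbb P^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978) 214--216.
\item[{[4]}] {\sc J.~Bichon, A.~De Rijdt, S.~Vaes}, {\it Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups}, Commun. Math. Phys. 262 (2006) 703--728.
\item[{[5]}] {\sc A.~Connes}, {\it Noncommutative Geometry}, Academic Press, 1994.
\item[{[6]}] {\sc A.~Connes}, {\it Gravity coupled with matter and the foundation of non-commutative geometry}, Commun. Math. Phys. 182 (1996) 155--176.
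\item[{[7]}] {\sc A.~Connes, M.~A.~Rieffel}, {\it Yang--Mills for non-commutative two-tori}, Contemp. Math. 62 (1987) 237--266.
\item[{[8]}] {\sc L.~D\k{a}browski, F.~D'Andrea, G.~Landi, E.~Wagner}, {\it Dirac operators on all Podle\'s quantum spheres}, J. Noncommut. Geom. 1 (2007) 213--239.
\item[{[9]}] {\sc L.~D\k{a}browski, A.~Sitarz}, {\it Dirac operator on the standard Podle\'s quantum sphere}, Banach Center Publ. 61 (2003) 49--58.
\item[{[10]}] {\sc L.~De Sadeleer}, {\it Deformations of spectral triples and their quantum isometry groups via monoidal equivalences}, arXiv:1603.02931.
\item[{[11]}] {\sc S.~K.~Donaldson}, {\it A new proof of a theorem of Narasimhan and Seshadri}, J. Differential Geom. 18 (1983) 269--277.
\item[{[12]}] {\sc E.~Habbestad, S.~Neshveyev}, {\it Subproduct systems with quantum group symmetry}, arXiv:2111.10911.
\item[{[13]}] {\sc M.~Khalkhali, G.~Landi, W.~D.~van Suijlekom}, {\it Holomorphic structures on the quantum projective line}, arXiv:0907.0154.
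\item[{[14]}] {\sc A.~D.~King}, {\it Moduli of representations of finite dimensional algebras}, Quart. J. Math. Oxford 45 (1994) 515--530.
\item[{[15]}] {\sc T.~Masuda, Y.~Nakagami, J.~Watanabe}, {\it Noncommutative differential geometry on the quantum two sphere of Podle\'s. I}, $K$-Theory 5 (1991) 151--175.
\item[{[16]}] {\sc H.~Minamoto}, {\it A noncommutative version of Beilinson's theorem}, J. Algebra 320 (2008) 238--252.
\item[{[17]}] {\sc S.~Neshveyev, L.~Tuset}, {\it A local index formula for the quantum sphere}, Commun. Math. Phys. 254 (2005) 323--341.
\item[{[18]}] {\sc D.~Piontkovski}, {\it Coherent algebras and noncommutative projective lines}, J. Algebra 319 (2008) 3280--3290.
\item[{[19]}] {\sc A.~Polishchuk}, {\it Classification of holomorphic vector bundles on noncommutative two-tori}, Doc. Math. 9 (2004) 163--181.
\item[{[20]}] {\sc M.~A.~Rieffel}, {\it The cancellation theorem for projective modules over irrational rotation $C^*$-algebras}, Proc. London Math. Soc. 47 (1983) 285--302.
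\item[{[21]}] {\sc K.~Schm\"udgen, E.~Wagner}, {\it Dirac operator and a twisted cyclic cocycle on the standard Podle\'s quantum sphere}, J. Reine Angew. Math. 574 (2004) 219--235.
\item[{[22]}] {\sc S.~Vaes, R.~Vergnioux}, {\it The boundary of universal discrete quantum groups, exactness, and factoriality}, Duke Math. J. 140 (2007) 35--84.
\item[{[23]}] {\sc C.~Voigt}, {\it The Baum--Connes conjecture for free orthogonal quantum groups}, Adv. Math. 227 (2011) 1873--1913.
\item[{[24]}] {\sc E.~Wagner}, {\it On the noncommutative spin geometry of the standard Podle\'s sphere and index computations}, J. Geom. Phys. 59 (2009) 998--1016.
\end{itemize}}
\end{document}
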